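# Fluctuation-induced cluster crystal of Gaussian-core bosons in two dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

The ground state of two-dimensional Gaussian-core bosons is studied at high density $\rho$ by means of matching rigorous energy bounds, with quantum coupling $\Lambda=\rho^{-\alpha}$ and the thermodynamic limit taken first. For $\alpha<5/3$ the system is asymptotically uniform. For $\alpha>5/3$ it converges locally to a triangular cluster crystal with of order $\rho/\ln\rho$ particles per site, although the pair potential has a strictly positive Fourier transform. The clusters are bound by phonon zero-point energy. Their spacing, occupancy and binding energy are obtained with exact leading constants.

## I. Introduction

Particles with a bounded repulsive interaction can respond to compression by gathering in clusters, which then form a lattice. The standard criterion for such a cluster crystal, due to Likos *et al.* [1], is that the Fourier transform $\hat V$ of the potential be negative somewhere.

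The Gaussian core is the usual example of a potential that does not cluster. Sütő proved that classical ground states become uniform at high density when $\hat V>0$ [2]. A recent preprint proves that the singly occupied triangular lattice minimizes the planar Gaussian energy at every density [3]. Classical clusters have been reported at moderate density for another potential without a negative Fourier minimum, but that study also lists the Gaussian as non-clustering [4].

For bosons, mean-field theory attributes freezing to a negative part of $\hat V$ [5]. When such a part is present, quantum effects can enlarge or rearrange the cluster phase [6]. Kroiss, Boninsegni and Pollet [7] asked whether they can create one for the Gaussian core. Their simulations found an ordinary crystal and a reentrant superfluid, but no clusters, and they took this as support for the Fourier criterion.

Analytic work on positive-definite potentials at high density has concentrated on the energy. Lieb [8] proposed the two leading terms $\rho\hat V(0)/2-V(0)/2$ per particle, which have been confirmed within the Bogoliubov functional [9]. The Bogoliubov correction has been proved for an exponential potential in three dimensions, in a weak-coupling limit [10].

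In this work we prove that Gaussian-core bosons do cluster, and we find the exact exponent of the boundary of the clustered region, $\Lambda\sim\rho^{-5/3}$. Equivalently, $\Lambda\sim r_s^{10/3}$ in terms of the mean spacing $r_s$.

The mechanism is as follows. A density wave of large wave number $k$ costs a potential energy proportional to $e^{-k^2/2}$. It also couples the phonons near $\pm k/2$, and lowers their zero-point energy by an amount proportional to $e^{-k^2/16}$. The second effect wins at large $k$, provided that the particles are heavy enough. A related competition between zero-point energy and a small mean-field term underlies Petrov's quantum droplets [11].

Section II defines the model and derives the energy bounds. Section III states and proves the results on the phase diagram, and Sec. IV discusses their scope.

## II. Model and Methodology

### A. Hamiltonian and scales

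Consider $N=\rho A$ spin-zero bosons in a periodic rectangular box of area $A$. In the reduced units of Ref. [7],

$$H=-\frac\Lambda2\sum_j\nabla_j^2+\sum_{i<j}V(x_i-x_j),\qquad V(x)=e^{-x^2/2}.\tag{1}$$

All kernels are periodized. The ground state $\psi$ is unique, positive and translation invariant, and it also minimizes $H$ without the symmetry constraint. We use the standard fact that the energy per particle has a thermodynamic limit $e(\rho,\Lambda)$, independent of the aspect ratio of the box [12].

We study the limit

$$\rho\to\infty,\qquad \Lambda\le1,\qquad \frac{\ln(1/\Lambda)}{\ln\rho}\to\alpha\in[0,\infty).\tag{2}$$

A quantity is *negligible* if it is smaller than every power of $1/\rho$. For each $\rho$ the box is taken so large that finite-size corrections to $E/N$, to $V(0)$ and to Riemann sums are negligible. The notations $X\lesssim Y$ and $X=\tilde O(Y)$ mean $|X|\le C(\ln\rho)^CY$, uniformly in $A$.

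Let $G(x)=\sqrt{2/\pi}\,e^{-x^2}$, so that $G*G=V$, and put

$$\Phi(x)=\sum_jG(x-x_j)-\sqrt{2\pi}\,\rho,\qquad \nu_k=\frac1N\sum_je^{-ik\cdot x_j}.$$

Subtracting $N(\pi\rho-V(0)/2)$ from $H$ leaves

$$H'=-\frac\Lambda2\sum_j\nabla_j^2+\frac12\|\Phi\|^2,\qquad \frac12\|\Phi\|^2=\pi\rho^2A\sum_{k\ne0}e^{-k^2/2}|\nu_k|^2.\tag{3}$$

Its lowest eigenvalue is denoted by $E'$.

With $\mathrm B$ the Beta function, define

$$w_0=\frac{\mathrm B(3/4,3/4)}{\sqrt2\,\pi}\approx0.381,\qquad h=\sqrt{\Lambda\rho},$$

$$\varepsilon=e^{-\kappa^2/4}=\Big(\frac h\rho\Big)^{1/4},\qquad y=e^{-K^2/16}=\Big(\frac{w_0h}{16\pi\rho^2}\Big)^{1/7}.\tag{4}$$

These relations also define the wave numbers $\kappa$ and $K$. Both are of order $\sqrt{\ln\rho}$, and $\kappa<K$. The exponents of $h,\varepsilon,y$ in $\rho$ are $(1-\alpha)/2$, $-(1+\alpha)/8$ and $-(3+\alpha)/14$. Hence

$$h\ll\varepsilon\ll y\quad(\alpha>5/3),\qquad y\ll\varepsilon\ll h\quad(\alpha<5/3),\tag{5}$$

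where each separation is by a positive power of $\rho$.

The phonons of the uniform system have frequencies $h\omega_p$, with $\omega_p=\sqrt{2\pi}\,|p|e^{-p^2/4}$. Their zero-point energy per unit area is $\frac h2\int\omega_p\,d^2p/(2\pi)^2=h/\sqrt2$.

### B. Lower bound

We use collective variables in the spirit of Bogoliubov and Zubarev [13], but retain the dependence of the phonons on the configuration.

Let $\mathcal H$ be the span of the Fourier modes $0<|p|\le\kappa$. Its dimension is $d\lesssim A$. Let $\phi$ be the projection of $\Phi$ on $\mathcal H$. Index the $2N$ coordinates by $i$, and write $i\sim i'$ when two coordinates belong to the same particle. Let $J:\mathbb R^{2N}\to\mathcal H$ have columns $J_i=\partial_i\phi$. For $t>0$ set

$$D=JJ^*,\qquad R=(D+t^2)^{-1},\qquad \Pi=J^*RJ.$$

Then $0\le\Pi\le1$, $\operatorname{Tr}\Pi\le d$, and $\sum_i\|RJ_i\|^2\le d/t^2$.

**Lemma 1.** *For every configuration and every $u\in\mathcal H$,*

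$$\Big|\Big\langle u,\sum_i\partial_i(RJ_i)\Big\rangle\Big|\lesssim t^{-1}\|R^{1/2}u\|\,\big(\sqrt N+\|\Phi\|\big).\tag{6}$$

*Proof.* We have $\sum_i\partial_iJ_i=\Delta\phi$ and $\partial_iR=-R(\partial_iD)R$. The scalar product therefore equals

$$\langle Ru,\Delta\phi\rangle-\sum_{i\sim i'}\langle Ru,J_{i'}\rangle\langle\partial_iJ_{i'},RJ_i\rangle-\sum_{i\sim i'}\langle Ru,\partial_iJ_{i'}\rangle\Pi_{i'i}.$$

The first term is at most $\kappa^2\|Ru\|\|\Phi\|$. Since $\|\partial_iJ_{i'}\|\le C$, the second is at most $C\|J^*Ru\|\sqrt d/t$.

For the third, divide the box into cells $B$ with sides of order one. Let $n_B$ count the particles in $B$, and let $\lambda_B$ be the sum of $\Pi_{ii}$ over their coordinates. By the Cauchy–Schwarz and Young inequalities, the third term is at most

$$C\sum_B\lambda_B\sup_B|\nabla\nabla G*Ru|\le C\|Ru\|\Big(\sum_B\lambda_B^2\Big)^{1/2}.$$

Now $\lambda_B\le2n_B$ and $\sum_B\lambda_B\le d$. Cells with $n_B\le C_1\rho$ thus contribute at most $2C_1\rho d\lesssim N$ to $\sum_B\lambda_B^2$. For a large constant $C_1$, every other cell has $\Phi\ge cn_B$ throughout, so these cells contribute at most $C\|\Phi\|^2$.

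Finally, $t\|Ru\|$ and $\|J^*Ru\|$ are both at most $\|R^{1/2}u\|$. ∎

Put $t_0=\sqrt\rho\,\varepsilon$ and introduce the vector field

$$b=(1-\varepsilon)\Lambda^{-1/2}J^*(D+t_0^2)^{-1/2}\phi.$$

It satisfies $\Lambda|b|^2\le(1-\varepsilon)\|\phi\|^2$. Integration by parts gives

$$\|\nabla\psi\|^2=\|(\nabla+b)\psi\|^2+\langle\operatorname{div}b-|b|^2\rangle.\tag{7}$$

Use $(D+t_0^2)^{-1/2}=\frac2\pi\int_0^\infty(D+t_0^2+s^2)^{-1}ds$ and Lemma 1. Since $\sqrt\Lambda/t_0=\varepsilon^3$, we obtain

$$\frac\Lambda2\operatorname{div}b=(1-\varepsilon)\frac{\sqrt\Lambda}2\operatorname{Tr}\frac D{\sqrt{D+t_0^2}}+\tilde O(\varepsilon^3)\big(\sqrt N+\|\Phi\|\big)\|\Phi\|.$$

The last term is bounded by $\frac\varepsilon4\|\Phi\|^2+\tilde O(\varepsilon^5N)$, and $\varepsilon^5N=h\varepsilon A$. The trace is at least $\operatorname{Tr}\sqrt D-t_0d$, and $\sqrt\Lambda\,t_0d\lesssim h\varepsilon A$.

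In the Fourier basis, $D_{pq}=\rho\,\omega_p\omega_q\langle v_p,v_q\rangle$. Here $v_p=N^{-1/2}(\hat p\,e^{ip\cdot x_j})_j$ are unit vectors in $\mathbb C^{2N}$, and $|\langle v_p,v_q\rangle|\le|\nu_{p-q}|$. Therefore $\operatorname{Tr}\sqrt D=\sqrt\rho\,(\sum_p\omega_p-\Gamma)$, where

$$\Gamma(v)=\sum_p\omega_p-\operatorname{Tr}\Big(\sum_p\omega_p^2|v_p\rangle\langle v_p|\Big)^{1/2}\ge0.$$

The modes $|p|>\kappa$ contribute only $\tilde O(\varepsilon A)$ to $\sum_p\omega_p$. Inserting these estimates in (7) yields

$$\frac{E'}A\ge\frac h{\sqrt2}+\sum_{k\ne0}W_0(k)\langle|\nu_k|^2\rangle-\frac{h\langle\Gamma\rangle}{2A}+\frac\Lambda{2A}\|(\nabla+b)\psi\|^2-\tilde O(h\varepsilon),\tag{8}$$

where

$$W_0(k)=\pi\rho^2e^{-k^2/2}\times\begin{cases}\varepsilon/2,&|k|\le\kappa,\\1-\varepsilon/2,&|k|>\kappa.\end{cases}$$

### C. Zero-point energy as a pair attraction

The quantity $\Gamma$ is a many-body interaction. The next lemma bounds it by a pair interaction, without assuming that the density modulation is small. Let

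$$\gamma(a,b)=a+b-\sqrt{a^2+b^2},$$

so that $\frac12\min(a,b)\le\gamma(a,b)\le\min(a,b)$.

**Lemma 2.** *Split the indices into two sets $S_+$ and $S_-$. Let $\beta$ be the sum of $\min(\omega_p,\omega_q)|\langle v_p,v_q\rangle|^2$ over ordered pairs $p\ne q$ in the same set. Then*

$$\sqrt{\Gamma(v)}\le\Big(\sum_{p\in S_+,\,q\in S_-}\gamma(\omega_p,\omega_q)|\langle v_p,v_q\rangle|^2\Big)^{1/2}+C\sqrt\beta.\tag{9}$$

*Proof. Step 1.* Consider one of the two sets, with Gram matrix $1+B$. Put $T=\omega(1+B)\omega$, $m=\omega^2/(\omega^2+t^2)$ and $Z=m^{1/2}Bm^{1/2}$. The matrix $Z$ has zero diagonal, and $1+Z\ge1-m$. Hence

$$\operatorname{Tr}\frac T{T+t^2}=\operatorname{Tr}m-\operatorname{Tr}\Big[(1-m)\frac{Z^2}{1+Z}\Big]\ge\operatorname{Tr}m-\operatorname{Tr}Z^2.$$

Apply $\frac2\pi\int_0^\infty dt$ and use $\frac2\pi\int m_pm_q\,dt\le\min(\omega_p,\omega_q)$. This gives $\Gamma(v_+)+\Gamma(v_-)\le\beta$.

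*Step 2.* Enlarge the ambient space if necessary. The variational formula for the trace norm gives

$$2\Gamma(v)=\min_o\sum_p\omega_p\|v_p-o_p\|^2,$$

where $o$ runs over orthonormal families. Let $u_\pm$ be minimizers for $v_\pm$ separately, and put $\eta=v-u$. Step 1 gives $\sum_p\omega_p\|\eta_p\|^2\le2\beta$. By the triangle inequality, $\sqrt{\Gamma(v)}\le\sqrt{\Gamma(u)}+\sqrt\beta$.

*Step 3.* Let $X_\pm=\sum_{S_\pm}\omega_p^2|u_p\rangle\langle u_p|$. The Golden–Thompson inequality [14], $\operatorname{Tr}e^{X+Y}\le\operatorname{Tr}e^Xe^Y$ for Hermitian matrices, implies

$$\sum_\pm\operatorname{Tr}(1-e^{-tX_\pm})-\operatorname{Tr}\big(1-e^{-t(X_++X_-)}\big)\le\operatorname{Tr}\big[(1-e^{-tX_+})(1-e^{-tX_-})\big].$$

Integration against $t^{-3/2}dt/(2\sqrt\pi)$ gives

$$\Gamma(u)\le\sum_{S_+\times S_-}\gamma(\omega_p,\omega_q)|\langle u_p,u_q\rangle|^2.$$

*Step 4.* It remains to replace $u$ by $v$ in this sum. Define the norm $\|M\|_\omega^2=\sum\min(\omega_p,\omega_q)|M_{pq}|^2$. Bessel's inequality gives $\|u_s^*\eta_{s'}\|_\omega^2\le2\beta$ for all signs $s,s'$. Within either set, $\eta^*\eta=B-u^*\eta-\eta^*u$, so $\|\eta_\pm^*\eta_\pm\|_\omega\le C\sqrt\beta$.

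Let $Y_\pm(t)$ be the sum of $|\eta_p\rangle\langle\eta_p|$ over $p\in S_\pm$ with $\omega_p>t$. Then

$$\|\eta_+^*\eta_-\|_\omega^2=\int_0^\infty\operatorname{Tr}\,[Y_+(t)Y_-(t)]\,dt\le\|\eta_+^*\eta_+\|_\omega\|\eta_-^*\eta_-\|_\omega\le C\beta.$$

Thus $\|v_+^*v_--u_+^*u_-\|_\omega\le C\sqrt\beta$. Since $\gamma\le\min$, (9) follows. ∎

Choose $S_\pm$ to be the two sides of a random line through the origin of momentum space. Two momenta at an angle $\theta$ lie on the same side with probability $1-\theta/\pi$. Squaring (9) and averaging gives, for any $\delta>0$,

$$\Gamma\le A\sum_{0<|k|\le2\kappa}w(k)|\nu_k|^2,\tag{10}$$

$$w(k)=\int\frac{d^2p}{(2\pi)^2}\Big[\frac{1+\delta}2\gamma(\omega_p,\omega_{p-k})+C_\delta\Big(1-\frac{\theta_{p,p-k}}\pi\Big)\min(\omega_p,\omega_{p-k})\Big].$$

For large $k$, substitute $p=k/2+(4z/|k|)\hat k+t\hat k^\perp$. At fixed $z,t$, the angle tends to $\pi$, and the two frequencies are asymptotic to $\sqrt{\pi/2}\,|k|\,e^{-k^2/16-t^2/4\mp z}$. Their minimum is at most $C(|k|+|z|+|t|)e^{-k^2/16-t^2/4-|z|}$, so dominated convergence applies.

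Setting $s=e^{2z}$ and integrating by parts twice,

$$\int\gamma(e^z,e^{-z})\,dz=2\int_0^\infty\frac{\sqrt s\,ds}{(1+s^2)^{3/2}}=\mathrm B(3/4,3/4).$$

Consequently

$$\frac12\int\frac{d^2p}{(2\pi)^2}\gamma(\omega_p,\omega_{p-k})=(w_0+o(1))e^{-k^2/16},\tag{11}$$

and the second term in $w(k)$ is $o(e^{-k^2/16})$.

Let $\delta\to0$ sufficiently slowly with $\rho$. Then $w(k)\lesssim e^{-k^2/16}$ for all $k$, and $w(k)\le(w_0+o(1))e^{-k^2/16}$ for $|k|>\kappa$. Combining (8) and (10) proves the following bound.

**Proposition 1.** *With $W(k)=W_0(k)-\frac h2w(k)\mathbf 1_{|k|\le2\kappa}$,*

$$\frac{E'}A\ge\frac h{\sqrt2}+\sum_{k\ne0}W(k)\langle|\nu_k|^2\rangle+\frac\Lambda{2A}\|(\nabla+b)\psi\|^2-\tilde O(h\varepsilon).\tag{12}$$

For $|k|\le\kappa$ we have $hw/W_0\lesssim y^7\varepsilon^{-11/4}\lesssim\varepsilon^{5/4}/\rho$. Therefore, for every $\alpha$,

$$W(k)\ge c\rho^2\varepsilon^3\qquad(|k|\le\kappa).\tag{13}$$

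### D. Upper bound

Take a square or triangular lattice $\mathcal L$ that fits the box, with an integer number $n$ of particles per site. The particles of site $X$ are placed at $X+\ell\xi_j$, with $\xi_j\in[-1,1]^2$. Assume that $\ell$ and the lattice constant lie between $1/\ln\rho$ and $2\sqrt{\ln\rho}$.

Let $\chi(\xi)=\cos^2(\pi\xi^{(1)}/2)\cos^2(\pi\xi^{(2)}/2)$ on this square. Let $\Phi_0$ be the mean of $\Phi$ when the $\xi_j$ are independent with density $\chi$.

**Proposition 2.** *There is a probability density $\chi_0$ on $[-1,1]^2$ such that*

$$E'\le\frac12\|\Phi_0\|^2+\frac{\sqrt\Lambda}2\operatorname{Tr}\sqrt{\bar D}+\frac{\pi^2h^2}{4\ell^2}A+\tilde O(h\varepsilon A),\tag{14}$$

*where*

$$\langle u,\bar Du\rangle=n\sum_{X\in\mathcal L}\int\chi_0(\xi)\,|(\nabla G*u)(X+\ell\xi)|^2d\xi.$$

The diagonal elements of $\bar D$ are $\rho\omega_p^2$. Concavity therefore gives

$$\frac{\sqrt\Lambda}2\operatorname{Tr}\sqrt{\bar D}\le\frac{hA}{\sqrt2}.\tag{15}$$

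*Proof of Proposition 2.* The field $\Phi$ is almost linear in the polynomial moments of each group of $n$ particles. We construct a state in which these moments have the distribution of a harmonic ground state.

*Step 1: moments.* Let $m=\lceil\ln^2\rho\rceil$. Let $P=(P_1,\dots,P_M)$ be an $L^2(\chi)$-orthonormal basis of the mean-zero polynomials of degree at most $m$.

Markov's inequality, $\|\nabla p\|_\infty\le Cm^2\|p\|_\infty$, shows that a polynomial stays comparable to its maximum on some square of side $c/m^2$ on which $\chi\ge m^{-C}$. Thus, on the span of $P$, the supremum and $L^2(\chi)$ norms of $p$ and $\nabla p$ are all equivalent up to powers of $\ln\rho$.

For each site define

$$Q_X=n^{-1/2}\sum_jP(\xi_{X,j})+\zeta_X,$$

where $\zeta_X$ is an auxiliary centered Gaussian vector with covariance $s^2\mathbf 1$, and $s=e^{-m}$. Let $z(Q)$ be the density of $Q_X$ for independent $\xi_j$ with density $\chi$. Let $z_1(Q)$ be the density obtained when one particle is omitted from the sum.

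*Step 2: local limit estimate.* We claim that both densities equal

$$(2\pi)^{-M/2}\big(e^{-Q^2/2}+o(1)\big),\tag{16}$$

uniformly and together with their first derivatives.

The characteristic function of $z$ is $\varphi(t/\sqrt n)^ne^{-s^2t^2/2}$, where $\varphi(u)=\int\chi e^{iu\cdot P}$. Put $P_*=\sup|P|\lesssim1$. For $|u|\le c/P_*$,

$$\ln\varphi(u)=-u^2/2+O(P_*|u|^3).$$

For larger $|u|$, the polynomial $u\cdot P$ has a partial derivative of supremum norm $\tau\ge m^{-C}$. On a square as in Step 1, this derivative has a fixed sign and modulus between $\tau/2$ and $\tau$. Integrating $1-\cos(u\cdot P-\theta)$ along that direction, for arbitrary $\theta$, gives $|\varphi(u)|\le1-m^{-C}$.

Now apply Fourier inversion, in three regions.

- For $|t|\le n^{1/10}$, the integrand is Gaussian with relative error $o(1)$.
- For $n^{1/10}<|t|\le c\sqrt n/P_*$, it is bounded by $e^{-t^2/4}$.
- The rest contributes at most $(C/s)^{M+1}e^{-n/m^C}$, even with an extra factor $|t|$.

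The last two contributions are negligible. The argument for $z_1$ is the same, which proves (16).

Conditionally on $Q_X=Q$, a single particle has density

$$\chi_Q(\xi)=\chi(\xi)\,z_1\big(Q-P(\xi)/\sqrt n\big)/z(Q).$$

This defines $\chi_0$. By (16), for $|Q|\le1$,

$$c\chi\le\chi_0\le C\chi,\qquad\chi_Q\le(1+C|Q|)\chi_0,\qquad|\nabla\ln z(Q)|\le C.\tag{17}$$

*Step 3: linearization.* Put $g_{aa'}=\int\chi_0\nabla P_a\cdot\nabla P_{a'}$. For a function $F$ on the square, consider the approximation

$$F\approx\int\chi F+P\cdot g^{-1}\int\chi_0\,\nabla P\cdot\nabla F.$$

It is exact for polynomials of degree at most $m$, and it has norm $\tilde O(1)$ from $C^1$ to $L^\infty$.

Apply it to $F(\xi)=G(x-X-\ell\xi)$. The Hermite bound $|\partial^jG(x)|\le C^j\sqrt{j!}\,e^{-x^2/2}$ shows that the Taylor remainder in $C^1$ is at most $(C/\ln\rho)^{m/2}\sup_\xi e^{-|x-X-\ell\xi|^2/2}$. Summing over particles gives

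$$\Phi=\Phi_0+L(Q-\zeta)+\text{a uniformly negligible function},\tag{18}$$

with $L$ linear. On gradients, the approximation is an orthogonal projection in $L^2(\chi_0)$. Bessel's inequality therefore gives $LgL^*\le\ell^2\bar D$.

Consider the oscillator system

$$-\frac\Lambda{2\ell^2}\sum_X\nabla_{Q_X}\cdot g\nabla_{Q_X}+\frac12\|LQ\|^2.$$

Its frequency matrix satisfies $\Omega^2=\Lambda\ell^{-2}g^{1/2}L^*Lg^{1/2}$, so $\operatorname{Tr}\Omega\le\sqrt\Lambda\operatorname{Tr}\sqrt{\bar D}$.

Let $\mathcal G(Q)$ be the Gaussian ground-state density with the frequencies raised to $\Omega+h\varepsilon$. Its energy in the original oscillator system is at most $\frac12\operatorname{Tr}\Omega+\tilde O(h\varepsilon A)$. Each component of $Q$ has variance $\lesssim\Lambda/(h\varepsilon)=\varepsilon^3$. For each site, the event $|Q_X|>\varepsilon$ thus has probability at most $e^{-\rho^c}$.

*Step 4: trial state.* Define

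$$\Psi_\zeta=\prod_{X,j}\sqrt{\chi(\xi_{X,j})}\;\Big(\frac{\mathcal G(Q)}{\prod_Xz(Q_X)}\Big)^{1/2}.$$

Multiplying $\Psi_\zeta^2$ by the Gaussian density of $\zeta$ gives a probability density, with expectation $\mathbb E$. Under it, $Q$ has exactly the law $\mathcal G$, and the conditional laws given $Q$ are those of Step 2. We apply the variational principle to each $\Psi_\zeta$ and integrate over $\zeta$.

Because $\sqrt\chi$ is a Dirichlet eigenfunction, the averaged kinetic energy is exactly

$$\frac{\pi^2\Lambda N}{4\ell^2}+\frac\Lambda{8\ell^2}\sum_X\mathbb E\int\chi_{Q_X}\Big|\sum_a\big(\partial_{Q_{X,a}}\ln\mathcal G-\partial_a\ln z(Q_X)\big)\nabla P_a\Big|^2.$$

On $|Q_X|\le\varepsilon$, use (17) and $|u-v|^2\le(1+\varepsilon)|u|^2+(1+\varepsilon^{-1})|v|^2$. The second term is then at most $1+C\varepsilon$ times the oscillator kinetic energy, plus $\tilde O(\Lambda A/\varepsilon)$. By (15) and $\Lambda/\varepsilon=h\varepsilon^3$, the excess is $\tilde O(h\varepsilon A)$.

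On the complementary event, use the global bound $|\nabla\ln z(Q)|\le(|Q|+\sqrt nP_*)/s^2$. Gaussian tails make this contribution negligible per site.

For the potential energy, note that for $|Q_X|\le1$,

$$\mathbb P\big(|\zeta_X|>\sqrt s\,\big|\,Q\big)\le s^{-M}e^{-1/(2s)}/z(Q_X).$$

Also $|\zeta_X|\le|Q_X|+\sqrt nP_*$ always holds, so $\mathbb E|\zeta_X|^2$ is negligible. Since $\mathbb EQ=0$, Eq. (18) gives the potential energy $\frac12\|\Phi_0\|^2+\frac12\mathbb E\|LQ\|^2$, up to a negligible amount per unit area. Adding the kinetic energy proves (14). ∎

## III. Results

### A. Phase diagram

To describe the structure on the length scale $1/K$, extend the configuration periodically and set

$$\mu=\frac{K^2}\rho\sum_j\delta_{Kx_j}.$$

When the positions are sampled from $\psi^2$, this is a stationary random measure of unit intensity.

**Theorem.** *In the limit (2), the ground state of (1) has the following properties.*

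*(i) Cluster crystal, $\alpha>5/3$. The energy per particle is*

$$e=\pi\rho-\frac12+\sqrt{\frac\Lambda{2\rho}}-(c_*+o(1))\,\Lambda^{4/7}\rho^{-5/7},\qquad c_*=42\pi\Big(\frac{w_0}{16\pi}\Big)^{8/7}\approx0.498.\tag{19}$$

*The laws of $\mu$ are tight in the vague topology. Every limit point is almost surely of the form*

$$\frac{8\pi^2}{\sqrt3}\sum_{X\in\mathcal T}\delta_X,\tag{20}$$

*where $\mathcal T$ is a translated and rotated triangular lattice of spacing $4\pi/\sqrt3$.*

*(ii) Uniform fluid, $0\le\alpha<5/3$. The energy per particle is*

$$e=\pi\rho-\frac12+\sqrt{\frac\Lambda{2\rho}}+O\Big(\frac\Lambda{\ln\rho}\Big).\tag{21}$$

*All Bragg intensities vanish asymptotically: $\sup_{k\ne0}\langle|\nu_k|^2\rangle\to0$. Moreover, for each fixed $\delta>0$, uniformly in $\rho^{-1/2+\delta}\le r\le1$,*

$$\Big\langle\Big|\frac1{\pi r^2\rho}\sum_je^{-|x-x_j|^2/r^2}-1\Big|\Big\rangle\to0.\tag{22}$$

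In the original units, the clusters in (i) are small compared with their spacing $4\pi/(\sqrt3K)$. Their occupancy is asymptotic to

$$n=\frac{8\pi^2\rho}{\sqrt3K^2},\qquad K^2=\frac87\ln\frac{\rho^3}\Lambda+O(1).\tag{23}$$

The proof also gives convergence of second moments. The pair correlation function therefore has a peak at the origin containing $n(1+o(1))$ particles.

### B. Cluster crystal in the limit of low Λ

We first need a geometric fact. The spectral measure $\sigma$ of a stationary random measure of unit intensity is defined by $\operatorname{Var}\int f\,d\mu=\int|\hat f|^2d\sigma$.

Throughout, $\vartheta$ is a strictly positive Schwartz function of integral one, whose Fourier transform is supported in a small disc around the origin. The use of such functions for measures with a spectral gap follows Ghosh and Lebowitz [15]. Sütő [16] identified the triangular lattice as the limiting periodic ground state for band-limited potentials.

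**Lemma 3.** *Let $\mu\ge0$ be a stationary random measure on the plane, with unit intensity and locally finite second moments. Suppose that $\sigma$ vanishes on the open unit disc. Then $\sigma(\{|q|=1\})\le6$. If equality holds, $\mu$ is almost surely of the form (20).*

*Proof.* Almost surely, the Fourier transform of $\mu-dx$ vanishes on the open unit disc. In particular $\vartheta*\mu=1$, so the mass of every unit square is bounded by a constant.

For a jointly stationary field $F$, write $[F]=\mathbb E\int\vartheta F\,d\mu$. This does not depend on the choice of $\vartheta$. If $F$ has spectrum in $|q|\le2$, the mass bound and Sobolev's inequality give

$$[|F|^2]\le C\,\mathbb E|F(0)|^2.\tag{24}$$

For an arc $S$ of the unit circle, let $f_S$ be the spectral projection of $\mu$ on $S$. This is a smooth stationary field with $\mathbb E|f_S|^2=\sigma(S)$. Approximating the projection by smooth Fourier multipliers and using (24) gives $[f_S]=\sigma(S)$.

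If $S$ is shorter than $\pi/3$, the spectrum of $|f_S|^2$ lies strictly inside the unit disc. So does that of $\vartheta|f_S|^2$, for suitable $\vartheta$. We may then replace $d\mu$ by $dx$, which gives $[|f_S|^2]=\sigma(S)$. Hence

$$0\le[|1-f_S|^2]=1-\sigma(S).\tag{25}$$

By (24), this extends to half-open arcs of length $\pi/3$. Six such arcs partition the circle, which proves the bound.

Suppose that equality holds. Then every such arc has $\sigma(S)=1$, and almost surely $f_S=1$ on $\operatorname{supp}\mu$. Subtracting two overlapping arcs gives $f_I=f_{I+\pi/3}$ on $\operatorname{supp}\mu$, for each short half-open arc $I$.

Let $f_j$ be the projection of $\mu$ on the whole circle with multiplier $e^{ij\theta}$. Approximating this multiplier by step functions shows that $f_j=0$ on $\operatorname{supp}\mu$ unless $6$ divides $j$. Also $f_0=6$ there.

The function $f_0$ solves $(\Delta+1)f_0=0$. Up to fixed phases, its Fourier–Bessel coefficients about a point $x$ are the numbers $f_j(x)$. Thus $f_0$ is nonconstant, and it is invariant under rotation by $\pi/3$ about every point of $\operatorname{supp}\mu$.

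Let $\mathcal T_0$ be the group of periods of $f_0$. It is closed and invariant under rotation by $\pi/3$. Composing the rotation about $x\in\operatorname{supp}\mu$ with the inverse rotation about $x'\in\operatorname{supp}\mu$ shows that $x-x'\in\mathcal T_0$. The group is therefore neither trivial nor the whole plane, so it is a triangular lattice. After a translation, $\mu$ is supported on it.

It follows that $\hat\mu$ is periodic under the reciprocal lattice $\mathcal T_0^*$. Since $\hat\mu=(2\pi)^2\delta_0$ on the open unit disc, no nonzero vector of $\mathcal T_0^*$ is shorter than one. Since $f_0$ is periodic and nonzero, some vector has length one. The translates of the disc by $\mathcal T_0^*$ then cover the plane. This determines $\hat\mu$ and gives (20). ∎

*Proof of Theorem (i).* Apply Proposition 2 to a triangular lattice, with $\ell=1/\ln\rho$ and $n$ the integer nearest to $8\pi^2\rho/(\sqrt3K^2)$. Its six shortest reciprocal vectors satisfy $k^2=K^2+o(1)$. Hence

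$$\tfrac12\|\Phi_0\|^2\le(6+o(1))\pi\rho^2y^8A.$$

Choose one vector $k$ from each of the three opposite pairs. Pair every momentum $p$ in a disc of fixed radius about $k/2$ with $q=p-k$. The six discs involved are disjoint for large $K$.

By concavity, $\operatorname{Tr}\sqrt{\bar D}$ can only increase if we discard all off-diagonal elements other than those within these pairs. Each $2\times2$ block contributes

$$\sqrt\rho\,\Big(\omega_p^2+\omega_q^2+2\omega_p\omega_q\sqrt{1-c^2}\Big)^{1/2},\qquad c=|\hat p\cdot\hat q|\,|\hat\chi_0(\ell k)|.$$

Here $c\to1$, because $K\to\infty$ and $\ell K\to0$. Each pair thus lowers the trace by $(1-o(1))\sqrt\rho\,\gamma(\omega_p,\omega_q)$ relative to the diagonal sum.

Let the radius of the discs grow slowly. By (11) and (4), the zero-point energy per unit area is lowered by $(3-o(1))hw_0y=(48-o(1))\pi\rho^2y^8$. The remaining terms of (14) are $o(\rho^2y^8A)$ by (5). Therefore

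$$\frac{E'}A\le\frac h{\sqrt2}-(42-o(1))\pi\rho^2y^8.\tag{26}$$

The spectral measure of the ground-state measure $\mu$ is $\sigma=\sum_{k\ne0}\langle|\nu_k|^2\rangle\delta_{k/K}$. Put $U(q)=W(Kq)/(7\pi\rho^2y^8)$. Equations (12) and (26) imply

$$\int U\,d\sigma\le-6+o(1).\tag{27}$$

For $K|q|\le\kappa$, Eq. (13) gives $U\ge c\varepsilon^3/y^8\ge cy^{-11/4}\to\infty$. For $K|q|>\kappa$,

$$U(q)\ge\frac{(1-o(1))\tau^8-(8+o(1))\tau}7,\qquad\tau=e^{K^2(1-q^2)/16}.$$

The function $(\tau^8-8\tau)/7$ has minimum $-1$, at $\tau=1$. Thus, for each fixed $r<1$:

- $U\ge-1-o(1)$ everywhere, and $U\ge0$ for $|q|\ge2$;
- $U\to\infty$ uniformly for $|q|\le r$;
- $U\ge-o(1)$ for $|q|\ge1/r$.

Positivity of $\mu$ gives $|\int\vartheta e^{-iq\cdot x}d\mu|\le\int\vartheta\,d\mu$. Taking second moments and covering by small discs, we find that every unit disc has $\sigma$-mass at most $C(1+\sigma\{|q|\le1/2\})$.

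Together with (27), this shows that $\sigma\{|q|\le r\}\to0$, and that the masses of all unit discs are uniformly bounded. Applying (27) again gives

$$\sigma\{r\le|q|\le1/r\}\ge6-o(1).\tag{28}$$

Unit intensity implies tightness of $\mu$. Moreover, $\int\vartheta\,d\mu\to1$ in mean square, so the squares of local masses are uniformly integrable. Along any convergent subsequence, the first and second moments therefore converge, and $\sigma$ converges vaguely to the spectral measure of the limit.

That measure vanishes on the open unit disc. By (28), it has mass at least six on the unit circle. Lemma 3 shows that this mass is exactly six and that the limit is (20).

It follows that $\liminf\int U\,d\sigma\ge-6$, so the lower bound (12) matches (26). Dividing by $\rho$ and inserting (4) gives (19). ∎

### C. Reentrant fluid

*Proof of Theorem (ii).* Apply Proposition 2 to a square lattice of spacing $\ell\sim\sqrt{\ln\rho}$, with $\rho\ell^2$ an integer. The translates of $\chi$ sum to one, so $\Phi_0=0$. Equations (5), (14) and (15) give

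$$E'/A\le h/\sqrt2+Ch^2/\ln\rho.$$

For $\kappa<|k|\le2\kappa$ we have $hw/W_0\lesssim(y/\varepsilon)^7\to0$. With (13), this shows that $W\ge0$ everywhere. Proposition 1 now proves (21), and we also obtain

$$\|(\nabla+b)\psi\|^2=o(N),\qquad\langle\|\Phi\|^2\rangle\le C(h+h^2)A\le CN.\tag{29}$$

We claim that every smooth vector field $F=(F_1,\dots,F_N)$ with $|F_j|\le C$ satisfies

$$|\langle\operatorname{div}F\rangle|\le o(N)+\tilde O(\sqrt A)\,\langle\|\nabla F\|_{\rm HS}\rangle,\tag{30}$$

where HS denotes the Hilbert–Schmidt norm.

For $\alpha<5/3$, the quantity $t_0^2\min(1,h)=\sqrt{\rho h}\,\min(1,h)$ grows as a positive power of $\rho$. Choose $t=\rho^c$, with $c>0$ so small that $t^2\ll t_0^2\min(1,h)$. With this $t$, split $F=(1-\Pi)F+\Pi F$.

For the first part, integration by parts gives

$$\langle\operatorname{div}(1-\Pi)F\rangle=-2\int\psi\,(1-\Pi)F\cdot(\nabla+b)\psi+2\langle F\cdot(1-\Pi)b\rangle.$$

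The first term is $o(N)$ by (29). Since $(1-\Pi)J^*=t^2J^*R$, we have $|(1-\Pi)b|\le\Lambda^{-1/2}(t/t_0)\|\Phi\|$. The second term is therefore at most $CN(t/t_0)\sqrt{1+1/h}=o(N)$.

For the second part,

$$\operatorname{div}(\Pi F)=\Big\langle\sum_i\partial_i(RJ_i),JF\Big\rangle+\sum_{i\sim i'}\langle RJ_i,\partial_iJ_{i'}\rangle F_{i'}+\operatorname{Tr}(\Pi\nabla F).$$

The first term has expectation $\tilde O(N/t)$, by Lemma 1 and $\|R^{1/2}J\|\le1$. The second is at most $C\sqrt{dN}/t$. The third is at most $\sqrt d\,\|\nabla F\|_{\rm HS}$. This proves (30).

To bound the Bragg intensities, take $F_j=N^{-1}\hat k\sum_{j'}\sin k\cdot(x_j-x_{j'})$. Then

$$\operatorname{div}F=|k|(N|\nu_k|^2-1),\qquad\|\nabla F\|_{\rm HS}\le C|k|\sqrt N.$$

Equation (30) gives $\langle|\nu_k|^2\rangle\to0$ uniformly for $|k|\ge1$. For $0<|k|<1$, this follows from (3) and (29).

To prove (22), let $f_r(x)=e^{-x^2/r^2}/(\pi r^2)$ and

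$$a(x)=\frac x{2\pi x^2}\big(e^{-x^2}-e^{-x^2/r^2}\big).$$

Then $\operatorname{div}a=f_r-f_1$, $\|a\|_1\le C$, $\|\nabla a\|_1\lesssim1$ and $|a|\le Ce^{-x^2}/r$. Set

$$Y(x)=\frac1\rho\sum_j(f_r-f_1)(x_j-x),\qquad F_j=\int a(x_j-x)\tanh Y(x)\,dx.$$

The contribution to $\partial F_j/\partial x_{j'}$ from differentiating $Y$ is at most $C(\rho r^2)^{-1}e^{-|x_j-x_{j'}|^2/3}$. Since $\sum_{j,j'}V(x_j-x_{j'})=2\pi\rho N+\|\Phi\|^2$, we find

$$\operatorname{div}F=\rho\int Y\tanh Y\,dx+O\Big(\frac N{\rho r^2}\Big),\qquad\|\nabla F\|_{\rm HS}^2\lesssim N+\frac{\rho N+\|\Phi\|^2}{(\rho r^2)^2}.$$

As $\rho r^2\ge\rho^{2\delta}$, Eq. (30) and translation invariance give $\langle Y\tanh Y\rangle\to0$ at every point. Hence $\langle|Y|\rangle\to0$. Finally,

$$\frac1\rho\sum_jf_1(x_j-x)-1=\frac{\Phi(x)}{\sqrt{2\pi}\,\rho}$$

tends to zero in mean square by (29). This proves (22). ∎

## IV. Conclusion

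A negative Fourier component is not necessary for a quantum ground state to cluster at high density. Gaussian-core bosons form triangularly ordered clusters below the line $\Lambda=\rho^{-5/3+o(1)}$, throughout the power-law regime, and they are asymptotically uniform above it. On that line the binding energy $\Lambda^{4/7}\rho^{-5/7}$ equals the localization energy $\Lambda$. The absence of clusters in the simulations of Ref. [7], performed at moderate density, therefore does not extend to the whole phase diagram.

The crystalline order proved here is local: it holds over any fixed number of lattice spacings as $\rho\to\infty$. We have not proved long-range order at fixed $\rho$, treated the borderline case $\alpha=5/3$, or determined the density at which clusters first appear. The superfluid response is also not determined, so it remains open whether the cluster crystal is supersolid near melting.
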